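\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Newt}{\mathrm{Newt}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Def}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\x}{\mathbf{x}}

\title{Dealing out lattice points in Newton polytopes of\\
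Schur and symmetric Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayer, Goeckner, Hong, McAllister, Olsen, Pinckney, Vega, and Yip proved that
the Newton polytopes of Schur polynomials and of inflated symmetric
Grothendieck polynomials have the integer decomposition property, and they
determined which of these polytopes are reflexive. We give short proofs of
these theorems from the definitions. To decompose a lattice point of the
$t$-th dilate, we sort its coordinates, read them as a deck of cards, and deal
the deck to $t$ players. The argument needs neither saturation of the Newton
polytope, nor Rado's theorem, nor the theory of polymatroids. Both
classifications of reflexive polytopes then follow by inspecting a few facets.
\end{abstract}

\section{Introduction}

The exponent vectors of a polynomial $f$ span a lattice polytope $\Newt(f)$,
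its Newton polytope. Monical, Tokcan, and Yong~\cite{MTY} observed that for
many polynomials in algebraic combinatorics, every lattice point of $\Newt(f)$
is an exponent vector. Such a polynomial is said to have \Def{saturated Newton
polytope (SNP)}. Escobar and Yong~\cite{EY} established SNP for symmetric
Grothendieck polynomials.

Bayer et al.~\cite{BGH} brought these polytopes into Ehrhart theory, where the
integer decomposition property (IDP) and reflexivity meet in questions about
unimodality of $h^\ast$-vectors. They introduced the inflated symmetric
Grothendieck polynomials $G_{h,\lambda}$, proved that $\Newt(s_\lambda)$ and
$\Newt(G_{h,\lambda})$ always have IDP
\cite[Proposition~11 and Theorem~27]{BGH}, and listed the reflexive members of
both families \cite[Section~4]{BGH}.

Their proof of IDP for $\Newt(G_{h,\lambda})$ constructs a chain of dominating
partitions, extends the theorem of Escobar and Yong to $G_{h,\lambda}$ using
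Rado's theorem~\cite{Rado}, finds the vertices of the polytope, and identifies
its dilates. A lattice point of a dilate is then the content of a tableau,
which is split into columns. Nguyen, Nguyen, Dang, and Do~\cite{NNDD}
streamlined and generalized this proof, and Hong and Nasr~\cite{HN} adapted it
to other symmetric polytopes. Both papers still pass through SNP for every
dilate. A second route is available for $h=1$. M\'esz\'aros, Setiabrata, and
St.~Dizier~\cite{MSS} deduced from~\cite{EY} a system of inequalities that
exhibits $\Newt(G_{1,\lambda})$ as a generalized polymatroid. IDP then follows
from the integer decomposition theorem for polymatroids; see
\cite{BT} and \cite[Corollary~46.2c]{Schrijver}. (The generalized polymatroid
property is now known for all Grothendieck polynomials, by deeper work of
Nguyen-Dang and Wang and of Cid-Ruiz; see~\cite{CR}.)

In this paper we prove IDP directly, for both families and all $h$. The only
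fact about Schur polynomials that we take for granted is their symmetry. We
first verify the inequalities of~\cite{MSS} for every $h$
(Proposition~\ref{prop:ineq}), using the greedy argument of
Edmonds~\cite{Edmonds} in place of SNP. We then write down the decomposition
(Theorem~\ref{thm:IDP}). The cyclic deal that we use is the sorting operator of
Sturmfels~\cite[Chapter~14]{Sturmfels}, which is well known to respect bounds
on sums of \emph{consecutive} coordinates. Our polytopes have a bound for every
subset of the coordinates, and the deal can violate these
(Remark~\ref{rem:sort}). The point of the proof is that it respects all of them
once the coordinates have been put in decreasing order. This is seen by
comparing the coordinates with a threshold, a device familiar from the theory
of majorization~\cite{MOA}. In Section~\ref{sec:reflexive} the same
inequalities give both classifications of reflexive polytopes, without a
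complete list of facets. No result of~\cite{BGH} is used in our proofs.

\section{Background}

We write $[m]=\{1,\dots,m\}$, and $e_1,\dots,e_m$ for the standard basis of
$\R^m$. For $\x\in\R^m$ and $I\subseteq[m]$, put $\x(I)=\sum_{i\in I}x_i$ and
$|\x|=\x([m])$.

\subsection{Lattice polytopes}

A lattice polytope $\cP\subset\R^m$ has the \Def{integer decomposition
property} if, for each positive integer $t$, every point of $t\cP\cap\Z^m$ is a
sum of $t$ points of $\cP\cap\Z^m$.

Suppose that $\dim\cP\geq1$. The \Def{lattice distance} from a facet is the
affine function on $\aff(\cP)$ that vanishes on the facet, is nonnegative on
$\cP$, and maps $\aff(\cP)\cap\Z^m$ onto $\Z$. As in~\cite{BGH}, we call $\cP$
\Def{reflexive} if some lattice point $\bu\in\cP$, the \Def{center}, has
lattice distance $1$ from every facet. We call $\cP$ \Def{Gorenstein} if $t\cP$
is reflexive for some positive integer $t$. A point of $\aff(\cP)$ is
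determined by its distances from the facets, so the center is unique. In
particular, the center of an $S_m$-invariant reflexive polytope has the form
$(u,\dots,u)$.

The \Def{slack} at $\bu$ of an inequality $\langle\ba,\x\rangle\leq b$, with
$\ba\in\Z^m$ and $b\in\Z$, is $b-\langle\ba,\bu\rangle$. If the inequality
defines a facet, its slack is a positive integer multiple of the lattice
distance. This gives two tests.
\begin{enumerate}
\item[(R1)] If $\cP$ is cut out of $\aff(\cP)$ by such inequalities, all with
slack $1$ at one lattice point of $\aff(\cP)$, then $\cP$ is reflexive.
\item[(R2)] If $\cP$ is reflexive, then a facet-defining inequality has slack
$1$ at the center, provided that $\langle\ba,\cdot\rangle$ maps
$\aff(\cP)\cap\Z^m$ onto $\Z$.
\end{enumerate}

\subsection{Newton polytopes}

The \Def{support} $\supp(f)$ of a polynomial $f$ in $x_1,\dots,x_m$ is its set
of exponent vectors, and $\Newt(f)=\conv(\supp(f))$. A \Def{partition} is a
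weakly decreasing vector in $\Z_{\geq0}^m$, identified with its Young diagram.
Thus $\lambda\subseteq\mu$ means that $\lambda_i\leq\mu_i$ for all $i$.
Exponents inside a partition denote repeated parts.

The \Def{Schur polynomial} $s_\nu$ is the sum of the monomials $\x^{\alpha(T)}$
over all semistandard Young tableaux $T$ of shape $\nu$ with entries in $[m]$.
Here the \Def{content} $\alpha(T)$ counts the occurrences of each entry. The
polynomial $s_\nu$ is symmetric. Filling row $i$ with the entry $i$ shows that
$\nu\in\supp(s_\nu)$.

\begin{definition}[\cite{BGH}]
Let $h$ be a positive integer. For partitions $\lambda\subseteq\nu$, let
$b_{h,\lambda\nu}$ count the fillings of $\nu/\lambda$ that are strictly
increasing in rows and columns and whose entries in row $r$ belong to
$\{1,\dots,h(r-1)\}$. The \Def{inflated symmetric Grothendieck polynomial} is
\[
G_{h,\lambda}=\sum_{\nu\supseteq\lambda}(-1)^{|\nu|-|\lambda|}\,
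b_{h,\lambda\nu}\,s_\nu .
\]
\end{definition}

For $h=1$ this is Lenart's formula~\cite{Lenart} for the symmetric Grothendieck
polynomial.

\section{The Integer Decomposition Property}

We treat the two families together. For partitions $\lambda\subseteq\mu$, let
\[
\cP(\lambda,\mu)=\conv\bigcup_{\lambda\subseteq\nu\subseteq\mu}\supp(s_\nu).
\]
This lattice polytope is $S_m$-invariant, and it contains every partition
between $\lambda$ and $\mu$. Clearly $\Newt(s_\lambda)=\cP(\lambda,\lambda)$.

\subsection{Inequalities for the Newton polytope}

The first lemma is \cite[Lemma~18(c)]{BGH}, with the largest shape made
explicit.

\begin{lemma}\label{lem:shape}
Define a partition $\mu\supseteq\lambda$ by
\begin{equation}\label{eq:mu}
\mu_r=\min_{1\leq j\leq r}\bigl(\lambda_j+h(j-1)\bigr).
\end{equation}
Then $\supp(G_{h,\lambda})=\bigcup_{\lambda\subseteq\nu\subseteq\mu}
\supp(s_\nu)$, and hence $\Newt(G_{h,\lambda})=\cP(\lambda,\mu)$.
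\end{lemma}

\begin{proof}
Since $\nu$ is weakly decreasing, $\nu\subseteq\mu$ holds exactly when
$\nu_r-\lambda_r\leq h(r-1)$ for all $r$. These conditions are necessary for a
filling of $\nu/\lambda$ to exist. They are also sufficient: put
$h(r-1)-\nu_r+c$ in row $r$ and column $c$. Finally, the sign attached to
$s_\nu$ depends only on its degree, so no monomials cancel.
\end{proof}

For $0\leq k\leq m$, put
\[
U_k=\mu_1+\dots+\mu_k,\qquad L_k=\lambda_{m-k+1}+\dots+\lambda_m .
\]

\begin{proposition}\label{prop:ineq}
For any partitions $\lambda\subseteq\mu$, the polytope $\cP(\lambda,\mu)$ is
the set of all $\x\in\R^m$ such that
\begin{equation}\label{eq:ineq}
L_{|I|}\leq\x(I)\leq U_{|I|}\qquad\text{for all }I\subseteq[m].
\end{equation}
\end{proposition}

\begin{proof}
Let $\cP=\cP(\lambda,\mu)$ and let $\cQ$ be the solution set
of~\eqref{eq:ineq}. In a semistandard tableau, all entries at most $k$ lie in
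the first $k$ rows. If the shape is between $\lambda$ and $\mu$, the content
$\alpha$ therefore satisfies $\alpha_1+\dots+\alpha_k\leq U_k$ and
$\alpha_{k+1}+\dots+\alpha_m\geq L_{m-k}$. By symmetry, $\cP\subseteq\cQ$.

A point outside a polytope can be separated from it by a hyperplane. So for the
reverse inclusion, it suffices to show that every linear functional
$\langle\bc,\cdot\rangle$ attains its maximum over $\cQ$ at a point of $\cP$.
By symmetry we may assume that
$c_1\geq\dots\geq c_k\geq0\geq c_{k+1}\geq\dots\geq c_m$, where
$0\leq k\leq m$. Then $\langle\bc,\x\rangle$ is a nonnegative combination of
the functionals
\[
x_1+\dots+x_j\quad(j\leq k)\qquad\text{and}\qquad
-(x_j+\dots+x_m)\quad(j>k).
\]
By~\eqref{eq:ineq}, each of these is maximized over $\cQ$ at
$(\mu_1,\dots,\mu_k,\lambda_{k+1},\dots,\lambda_m)$. This point is a partition
between $\lambda$ and $\mu$, so it lies in $\cP$.
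\end{proof}

\subsection{Dealing out a lattice point}

\begin{theorem}\label{thm:IDP}
For any partitions $\lambda\subseteq\mu$, the polytope $\cP(\lambda,\mu)$ has
the integer decomposition property. In particular, so do $\Newt(s_\lambda)$ and
$\Newt(G_{h,\lambda})$, for all $\lambda$ and $h$.
\end{theorem}

\begin{proof}
Let $\p$ be a lattice point of $t\cP(\lambda,\mu)$. By symmetry we may assume
that $p_1\geq\dots\geq p_m\geq0$. Form a deck of $p_1$ cards labeled $1$,
followed by $p_2$ cards labeled $2$, and so on, and deal it one card at a time,
in rotation, to $t$ players. Record each hand as the vector counting its cards
of each label. These $t$ vectors sum to $\p$, so it remains to show that each
hand $\bv$ satisfies~\eqref{eq:ineq}.

If $J\subseteq[m]$ is an interval, the cards with labels in $J$ are consecutive
in the deck. Hence
\begin{equation}\label{eq:deal}
\lfloor\p(J)/t\rfloor\leq\bv(J)\leq\lceil\p(J)/t\rceil .
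\end{equation}
The point $\p/t$ satisfies~\eqref{eq:ineq}, where the bounds are integers. So
$\bv$ satisfies~\eqref{eq:ineq} for every interval.

Now let $I$ be any subset of size $k\geq1$. Put $a=\mu_k$ and
$J=\{i\mid p_i>ta\}$. Because $\p$ is sorted, $J$ is an interval, possibly
empty. Applying~\eqref{eq:deal} to singletons gives $v_i\geq a$ for $i\in J$
and $v_i\leq a$ for $i\notin J$. Therefore
\[
\bv(I)-ak\;\leq\;\bv(J)-a|J|\;\leq\;U_{|J|}-a|J|\;\leq\;U_k-ak,
\]
where the last step holds because $U_j-aj=\sum_{i\leq j}(\mu_i-a)$ is largest
at $j=k$. In the same way, $b=\lambda_{m-k+1}$ and the interval
$K=\{i\mid p_i<tb\}$ give
\[
\bv(I)-bk\;\geq\;\bv(K)-b|K|\;\geq\;L_{|K|}-b|K|\;\geq\;L_k-bk .
\]
Thus $L_k\leq\bv(I)\leq U_k$, as required.
\end{proof}

\begin{example}
Let $\lambda=(2,1,0)$ and $h=1$. Then $\mu=(2,2,2)$, and $\Newt(G_{1,\lambda})$
is the part of the cube $[0,2]^3$ where $|\x|\geq3$. The point $(5,4,2)$ of the
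third dilate gives the deck $1\,1\,1\,1\,1\,2\,2\,2\,2\,3\,3$. The three hands
are $1123$, $1123$, and $122$, so
\[
(5,4,2)=(2,1,1)+(2,1,1)+(1,2,0).
\]
\end{example}

\begin{remark}\label{rem:sort}
The coordinates must be sorted first. For $\lambda=\mu=(2,1,1,0)$ and $t=2$,
dealing $\p=(3,1,3,1)$ as it stands produces the hand $(2,0,2,0)$, which
violates $x_1+x_3\leq3$.
\end{remark}

\begin{remark}
Although we do not need it, SNP for $G_{h,\lambda}$
\cite[Proposition~21]{BGH} follows from~\eqref{eq:ineq} by the argument that
\cite{MSS} gives for $h=1$. Let $\p$ be a weakly decreasing lattice point of
$\cP(\lambda,\mu)$. Add the boxes of $\mu/\lambda$ to $\lambda$, row by row
from the top, until reaching a partition $\nu$ with $|\nu|=|\p|$. Each sum
$\nu_1+\dots+\nu_k$ equals $U_k$ or $|\p|-L_{m-k}$, so it is at least
$p_1+\dots+p_k$. This is the classical criterion for the existence of a
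semistandard tableau of shape $\nu$ and content $\p$
\cite[Section~2.2]{Fulton}. So $\p\in\supp(G_{h,\lambda})$ by
Lemma~\ref{lem:shape}.
\end{remark}

\section{Reflexivity}\label{sec:reflexive}

By~\eqref{eq:mu} and~\eqref{eq:ineq}, adding a constant to all parts of
$\lambda$ translates both $\Newt(s_\lambda)$ and $\Newt(G_{h,\lambda})$. For
$\lambda=0$ both polytopes are points. Throughout this section we therefore
assume that
\[
\lambda_1>\lambda_m=0,
\]
and so $m\geq2$. All the facets that we need come from the next lemma. Call a
vector \Def{mixed} on a set $B\subseteq[m]$ if $|B|=1$ or if its coordinates
indexed by $B$ are not all equal.

\begin{lemma}\label{lem:face}
Let $I\neq\emptyset$, and let $F$ be the face of $\cP(\lambda,\mu)$ on which a
chosen one of the two inequalities~\eqref{eq:ineq} for $I$ is tight. Suppose
that $\nu\in F$ is mixed on $I$.
\begin{enumerate}
\item[(a)] If $\nu$ is also mixed on $[m]\setminus I$, then $\dim F\geq m-2$.
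\item[(b)] If $I=[m]$, or if $\nu+e_j\in\cP(\lambda,\mu)$ for some $j\notin I$,
then $\dim F=m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The face $F$, and hence the linear span $V$ of $F-F$, is invariant under
permutations of $I$ and of its complement. If $\nu_i\neq\nu_{i'}$ with
$i,i'\in I$, then subtracting from $\nu$ its image under the transposition of
$i$ and $i'$ gives $e_i-e_{i'}\in V$. By invariance, $V$ contains $e_i-e_{i'}$
for all $i,i'\in I$. These vectors span a space of dimension $|I|-1$. In (a),
the complement likewise contributes $m-|I|-1$ further dimensions. In (b), $V$
contains $e_j$ for one $j\notin I$, if there is any, and hence for all of them.
This contributes $m-|I|$ further dimensions, and $F$ lies in a hyperplane.
\end{proof}

\subsection{Reflexive Newton polytopes of Schur polynomials}

\begin{theorem}\label{thm:schur}
The polytope $\Newt(s_\lambda)$ is reflexive if and only if $\lambda$ is one of
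\[
(m,0^{m-1}),\qquad(m^{m-1},0),\qquad(2,1^{m-2},0),\qquad
(2^r,1^s,0^r)\ \text{ with }s\in\{0,1\}.
\]
\end{theorem}

\begin{proof}
Let $\cP=\cP(\lambda,\lambda)$. By Lemma~\ref{lem:face}(b) with $I=[m]$, the
affine span of $\cP$ is the hyperplane $|\x|=|\lambda|$. There, the lower bound
in~\eqref{eq:ineq} for $I$ is the upper bound for its complement. So $\cP$ is
cut out by $\x(I)\leq U_{|I|}$ for $0<|I|<m$. Each such functional $\x(I)$ maps
the lattice points of the hyperplane onto $\Z$, so (R2) applies.

If $\lambda_2=0$, then $\cP$ is the simplex given by $x_i\geq0$. It is
reflexive exactly when $(1,\dots,1)$ lies on the hyperplane, that is, when
$\lambda_1=m$. If $\lambda_{m-1}=\lambda_1$, then $\cP$ is the simplex given by
$x_i\leq\lambda_1$. It is reflexive exactly when
$(\lambda_1-1,\dots,\lambda_1-1)$ lies on the hyperplane, which again means
$\lambda_1=m$.

In the remaining case, Lemma~\ref{lem:face}(a) with $\nu=\lambda$ shows that
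$x_1\leq\lambda_1$ and $x_m\geq0$ define facets. If $\cP$ is reflexive, its
center is therefore $(1,\dots,1)$, with $\lambda_1=2$ and $|\lambda|=m$. So
$\lambda=(2^r,1^s,0^r)$ with $r\geq1$. If $s\geq2$, the same lemma shows that
$x_1+\dots+x_{r+1}\leq2r+1$ defines a facet. Its slack is $r$, so $r=1$.

Conversely, for $\lambda=(2,1^{m-2},0)$ the inequalities are
$\x(I)\leq|I|+1$. For $\lambda=(2^r,1^s,0^r)$ with $s\leq1$ we have
$U_k=\min(2k,m)$, so the inequalities reduce to $0\leq x_i\leq2$. In both cases
(R1) applies at $(1,\dots,1)$.
\end{proof}

\subsection{Reflexive Newton polytopes of inflated symmetric Grothendieck
polynomials}

\begin{theorem}\label{thm:groth}
The polytope $\Newt(G_{h,\lambda})$ is reflexive if and only if one of the
following holds:
\begin{enumerate}
\item[(a)] $h\geq2$ and $\lambda=((m+1)^{m-1},0)$;
\item[(b)] $h=1$ and $\lambda=(4,4,0)$;
\item[(c)] $h\geq1$ and $\lambda=(2^r,1^s,0^{r+1})$ with $r\geq1$ and
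$s\in\{0,1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cP=\cP(\lambda,\mu)$ with $\mu$ as in~\eqref{eq:mu}, and let $r<m$ be the
number of parts of $\lambda$ equal to $\lambda_1$. Then
$\mu_1=\dots=\mu_r=\lambda_1$ and $\mu_{r+1}>\lambda_{r+1}$. So
$\lambda+e_{r+1}$ is a partition between $\lambda$ and $\mu$, and it lies in
$\cP$. By Lemma~\ref{lem:face}(b), with $\nu=\lambda$ in the first two lines
and $\nu=\mu$ in the third, the following inequalities define faces of
dimension $m-1$:
\begin{align}
&|\x|\geq|\lambda|\quad\text{and}\quad x_1\leq\lambda_1;\label{eq:f1}\\
&x_j+\dots+x_m\geq\lambda_j+\dots+\lambda_m,
&&\text{if $j\geq r+2$, and $j=m$ or $\lambda_j>0$;}\label{eq:f2}\\
&|\x|\leq|\mu|,&&\text{if }\mu_m<\mu_1.\label{eq:f3}
\end{align}
The first face misses $\lambda+e_{r+1}$, so $\dim\cP=m$ and all of these faces
are facets. If $\cP$ is reflexive with center $(u,\dots,u)$, then (R2)
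and~\eqref{eq:f1} give
\begin{equation}\label{eq:center}
|\lambda|=mu-1,\qquad\lambda_1=u+1.
\end{equation}
Note also that $|\x|\geq|\lambda|$ and the bounds $x_i\leq\lambda_1$ together
imply the lower bound in~\eqref{eq:ineq} whenever $|I|\geq m-r$, and the upper
bound whenever $\mu_{|I|}=\lambda_1$.

First suppose that $r=m-1$. Then~\eqref{eq:center} forces $u=m$ and
$\lambda=((m+1)^{m-1},0)$. For this $\lambda$ we have $\mu=((m+1)^{m-1},c)$
with $c=\min(m+1,h(m-1))$, and $\cP$ is cut out by
\[
x_i\leq m+1,\qquad|\x|\geq m^2-1,\qquad|\x|\leq m^2-1+c .
\]
At $(m,\dots,m)$ every slack is $1$ except the last, which is $c-1$. The last
inequality is redundant if $c=m+1$, and otherwise it defines a facet
by~\eqref{eq:f3}. So $\cP$ is reflexive exactly when $c\in\{2,m+1\}$. For
$h=1$ this means $m=3$. For $h\geq2$ it always holds, because $c=m+1$ unless
$m=h=2$, when $c=2$. This gives (a) and (b).

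Now suppose that $r\leq m-2$ and that $\cP$ is reflexive. Taking $j=m$
in~\eqref{eq:f2} gives $u=1$, and so $\lambda=(2^r,1^s,0^{r+1})$
by~\eqref{eq:center}. If $s\geq2$, then $j=r+s$ in~\eqref{eq:f2} gives the
facet $x_{r+s}+\dots+x_m\geq1$. It has $r+2$ terms and hence slack $r+1>1$, a
contradiction. So $\lambda$ is as in (c).

Conversely, let $\lambda$ be as in (c), so that $m=2r+s+1$. For $k<m-r$ we have
$k\leq r+1$ and thus $L_k=0$. All lower bounds in~\eqref{eq:ineq} therefore
follow from $|\x|\geq m-1$ and $0\leq x_i\leq2$. By~\eqref{eq:mu}, $\mu=(2^m)$
unless $\lambda_2+h<2$, and when $\mu=(2^m)$ the upper bounds follow as well.
In the exceptional case $h=1$, $\lambda=(2,0,0)$, and $\mu=(2,1,1)$, so the
upper bounds are $\x(I)\leq|I|+1$. In every case (R1) applies at $(1,\dots,1)$.
\end{proof}

The Gorenstein polytopes can be read off from the two lists. Part (a) below
also appears in~\cite{BGH}.

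\begin{corollary}
\leavevmode
\begin{enumerate}
\item[(a)] $\Newt(s_\lambda)$ is Gorenstein if and only if it is reflexive, or
$\lambda=(1^r,0^r)$, or $\lambda$ is $(k,0^{m-1})$ or $(k^{m-1},0)$ with
$k\mid m$.
\item[(b)] $\Newt(G_{h,\lambda})$ is Gorenstein if and only if it is reflexive,
or $\lambda=(1^r,0^{r+1})$, or $\lambda=(k^{m-1},0)$ with $k$ a proper divisor
of $m+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By~\eqref{eq:mu} and~\eqref{eq:ineq}, the $t$-th dilates are
$\Newt(s_{t\lambda})$ and $\Newt(G_{th,t\lambda})$. Apply
Theorems~\ref{thm:schur} and~\ref{thm:groth} with $t\geq2$.
\end{proof}

\section{Conclusion}

We have recovered the integer decomposition theorems and the reflexivity
classifications of~\cite{BGH} from the single system~\eqref{eq:ineq}. We have
not revisited the computations of $h^\ast$-vectors in that paper.

The deal gives slightly more than IDP. By~\eqref{eq:deal}, the $t$ summands
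differ by at most $1$ in each coordinate and in total degree. Moreover, they
depend only on $\p$ and $t$, so one decomposition serves for every polytope
$\cP(\lambda,\mu)$ whose $t$-th dilate contains $\p$. It would be interesting
to know for which other symmetric lattice polytopes the sorted deal succeeds,
in view of the problem posed by Hong and Nasr~\cite{HN} of deciding which
symmetric lattice polytopes have IDP.

\end{document}
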